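\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\cD{\mathcal D}
\def\na{\nabla}
\def\si{\sigma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\om{\omega}
\def\Up{\Upsilon}
\def\Lam{\Lambda}
\numberwithin{equation}{section}

\title{Sharp higher order Poincar\'e--Sobolev inequalities in the hyperbolic spaces and their range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the sharp $L^p$ Poincar\'e term can be subtracted from $\int_{\H^n}|\na_g^m u|^p\,dV_g$ without lowering the Euclidean Sobolev constant. V.~H.~Nguyen showed that this is possible for $m=p=2$. We prove it for every order $m\ge2$ and every $1+\frac5n\le p<\frac nm$, and we show that it is impossible when $p$ is close to $1$. For $m\ge5$ we find the exact range: it is $p\ge\frac{n+2}{n+1}$ for odd $m$, and $p\ge\frac{n+2}n$ for even $m\le n-2$. Sharp Poincar\'e--Rellich inequalities are also obtained.
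\end{abstract}

\section{Introduction}

We realize the hyperbolic space $\H^n$ as the unit ball of $\R^n$ with the metric $g=4(1-|x|^2)^{-2}\sum_i dx_i^2$. Its volume element, gradient and Laplace--Beltrami operator are written $dV_g$, $\na_g$ and $\Delta_g$. The distance from $x$ to the origin is $\rho(x)$, and $\si_n$ is the volume of the Euclidean unit ball. For an integer $m=2k+\ep$ with $\ep\in\{0,1\}$, we put $\na_g^m=\Delta_g^k$ if $\ep=0$ and $\na_g^m=\na_g\Delta_g^k$ if $\ep=1$. The same convention is used in $\R^n$.

Let $p>1$ and $p'=p/(p-1)$. Ng\^o and Nguyen \cite{NN} proved that
\[
\cD(u):=\int_{\H^n}|\na_g^m u|^p\,dV_g-\Lam_m^p\int_{\H^n}|u|^p\,dV_g\ge0,
\qquad
\Lam_m=\Big(\frac{n-1}p\Big)^{\ep}\Big(\frac{(n-1)^2}{pp'}\Big)^{k},
\]
for $u\in C_0^\infty(\H^n)$, and that $\Lam_m$ is optimal. Now let $p<n/m$ and $q=np/(n-mp)$. Denote by $S=S(n,m,p)$ the largest constant such that $\|\na^mU\|_p\ge S\|U\|_q$ for all $U\in C_0^\infty(\R^n)$. This paper is about the validity of
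\begin{equation}\label{PS}
\cD(u)\ge S^p\Big(\int_{\H^n}|u|^q\,dV_g\Big)^{p/q},\qquad u\in C_0^\infty(\H^n),
\end{equation}
in which both optimal constants appear together.

Most of the literature concerns $m=1$. For $p=2$, inequality \eqref{PS} is then true when $n=3$, by Benguria, Frank and Loss \cite{BFL}, and false when $n\ge4$, by Hebey \cite{Hebey}. Nguyen \cite{N1} proved it for $n\ge4$ and $p\ge\frac{2n}{n-1}$. Recently Do, Ganguly, Lam and Lu \cite{DGLL} added the cases $n=3$, $p>2$ and $n=4$, $p\ge\frac{1+\sqrt{13}}2$. They also disproved it for $1<p<\min\{2,\sqrt n\}$.

For $m\ge2$, the closest result is that of Nguyen \cite{N2}, who proved \eqref{PS} for $m=p=2$ and $n\ge5$. In \cite{N3} he treated all orders for $p\ge\frac{2n}{n-1}$, with the Lorentz norm of $L^{q,p}$ on the right hand side; passing from this norm to the $L^q$ norm does not give the constant $S$. For $p=2$, Lu and Yang \cite{LY} studied the analogous question for the GJMS operator of order $2m$. There the Euclidean constant is retained when $n=2m+1$ and lost when $n\ge2m+2$.

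To state our first result, put
\[
p_2=1+\frac5n,\qquad p_3=1+\frac2n,\qquad p_4=1+\frac4n,\qquad
p_m=\begin{cases}1+\frac1{n+1}&\text{if $m\ge5$ is odd,}\\[2pt] 1+\frac2n&\text{if $m\ge6$ is even.}\end{cases}
\]

\begin{theorem}\label{Sobolev}
Let $m\ge2$ and $p_m\le p<n/m$. Then \eqref{PS} holds, and neither $\Lam_m$ nor $S$ can be increased.
\end{theorem}

The theorem covers every $p\in[2,n/m)$ and, in contrast with the first order case, exponents that tend to $1$ as $n\to\infty$. Two families of cases can be deduced from earlier work by iterating Talenti's comparison principle: $m$ even and $p=2$ from \cite{N2}, and $m$ odd and $p\ge\frac{2n}{n-1}$ from \cite{N1}. The case $p=2$, $n=2m+1$ follows from \cite{LY}. To our knowledge the remaining cases are new, in particular all those with $m$ even and $p\ne2$, and all those with $p<2$.

Our second result shows that a lower bound on $p$ is necessary.

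\begin{theorem}\label{failure}
Let $m\ge2$ and $1<p<n/m$. Inequality \eqref{PS} is false if $m$ is odd and $p<1+\frac1{n+1}$. It is also false if $m$ is even and $p<1+\frac{\min\{2,n-m\}}n$.
\end{theorem}

The two theorems combine into a characterization.

\begin{corollary}
Let $m\ge5$ and $1<p<n/m$.
\begin{enumerate}
\item[(i)] For odd $m$, inequality \eqref{PS} holds if and only if $p\ge\frac{n+2}{n+1}$.
\item[(ii)] For even $m\le n-2$, inequality \eqref{PS} holds if and only if $p\ge\frac{n+2}{n}$.
\end{enumerate}
\end{corollary}

We do not determine the exact range for $m\in\{2,3,4\}$, nor for even $m=n-1$. In these cases the undecided exponents form an interval of length at most $3/n$. The limiting case $mp=n$ is not considered here.

Next we turn to remainders of Rellich type. For $0\le\ell\le mp$, let $q_\ell=p(n-\ell)/(n-mp)$, and let $S_\ell$ be the largest constant such that $\|\na^mU\|_p^{q_\ell}\ge S_\ell^{q_\ell}\int_{\R^n}|U|^{q_\ell}|y|^{-\ell}dy$ on $C_0^\infty(\R^n)$. Let $s(x)$ be the volume of the geodesic ball of radius $\rho(x)$.

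\begin{theorem}\label{Rellich}
Let $m\ge2$ and $p_m\le p<n/m$, with $p\ge2$ if $m=2$. For $0\le\ell\le mp$ and $u\in C_0^\infty(\H^n)$,
\[
\cD(u)\ge S_\ell^p\Big(\int_{\H^n}\frac{|u(x)|^{q_\ell}}{(s(x)/\si_n)^{\ell/n}}\,dV_g\Big)^{p/q_\ell},
\]
and $S_\ell$ is optimal.
\end{theorem}

For $m=p=2$ this is in \cite{N2}. For $\ell=mp$ and $p\ge\frac{2n}{n-1}$ it is contained in \cite{N3}.

We now describe the proofs. As in \cite{N1,N2}, we symmetrize and then compare $\H^n$ with $\R^n$ at equal volume. Those papers use a Euclidean function that is equimeasurable with the hyperbolic one. We only ask for a majorant, and we construct it by reducing the top order derivative. Let $u^*$ be the decreasing rearrangement of $|u|$, and let $\dot W^{m,p}(\R^n)$ be the completion of $C_0^\infty(\R^n)$ in the norm $\|\na^m\cdot\|_p$.

\begin{theorem}\label{key}
Let $m\ge2$ and $p_m\le p<n/m$, with $p\ge2$ if $m=2$. For each $u\in C_0^\infty(\H^n)$ there is a radial function $U\in\dot W^{m,p}(\R^n)$ such that
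\[
U(y)\ge u^*(\si_n|y|^n)\qquad\text{and}\qquad \int_{\R^n}|\na^mU|^p\,dy\le\cD(u).
\]
\end{theorem}

Away from the threshold, the reduction is multiplication by a weight. To reach the threshold we also subtract a nonlocal term. The case $m=2$, $p<2$ of Theorem \ref{Sobolev} needs a separate duality argument. Theorem \ref{failure} is proved by concentrating a Euclidean extremal, in the manner of Aubin \cite{Aubin} and Brezis and Nirenberg \cite{BN}.

Section 2 contains the reduction to one variable and the estimates used later. Theorem \ref{key} is proved in Section 3, and Theorems \ref{Sobolev}, \ref{failure} and \ref{Rellich} in Section 4.

\section{Preliminaries}

From now on $m=2k+\ep\ge2$, $1<p<n/m$ and $\de=p-1$. Integrals and norms with no indicated domain are over $(0,\infty)$, and $D=s\frac d{ds}$.

We regard radial functions as functions of the enclosed volume $s$. Thus $s=n\si_n\int_0^\rho\sinh^{n-1}r\,dr$ in $\H^n$, and $s=\si_n|y|^n$ in $\R^n$. The areas of the corresponding spheres are
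\[
A(s)=n\si_n\sinh^{n-1}\rho,\qquad A_0(s)=n\si_n^{1/n}s^{1-1/n}.
\]
For radial $v$ we have $|\na_gv|=A|v'|$ and $\Delta_gv=(A^2v')'$. Define
\[
TF(s)=\int_s^\infty\frac1{A(\si)^2}\int_0^\si F(r)\,dr\,d\si,\qquad
QF(s)=\int_s^\infty\frac{F(\si)}{A(\si)}\,d\si,\qquad K=T^kQ^\ep,
\]
so that $|\na_g^mKF|=|F|$. Replacing $A$ by $A_0$ gives the operators $T_0$, $Q_0$ and $K_0$. All these operators preserve positivity, and $T$ and $T_0$ are symmetric.

The geometry enters through the functions
\[
a=\frac{A_0}A,\qquad b=\frac{(n-1)s}A,\qquad \tau=n(1-D\log A).
\]
As $s\to0$ we have $a=1+O(s^{2/n})$, $b\to0$ and $\tau\to1$. Moreover,
\begin{equation}\label{Dab}
Da=-\frac{1-\tau}n\,a,\qquad Db=\frac\tau n\,b.
\end{equation}

\begin{lemma}\label{geometry}
The functions $a,b,\tau$ take values in $(0,1)$, with $a$ decreasing and $b$ increasing. Furthermore,
\begin{gather}
\tau\le\frac{n(1-b^2)}{n-b^2},\qquad 1-\tau\ge\frac{(n-1)b^2}{n-b^2}\ge b^{\frac{2n}{n-1}},\label{tau}\\
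a^2\le(1-b^2)^{\frac{n-1}n},\label{ab}\\
2a\le1+\tau.\label{atau}
\end{gather}
\end{lemma}

Inequality \eqref{ab} sharpens the estimate $a^{2n/(n-1)}+b^{2n/(n-1)}\le1$ of \cite{N1}.

\begin{proof}
Let $c=D\log A=b\coth\rho$. Comparing derivatives shows that
\[
(n-1)\int_0^\rho\sinh^{n-1}r\,dr<\sinh^{n-1}\rho\,\tanh\rho .
\]
Hence $b<c<1$ and $\tau>0$. A direct calculation gives
\[
Dc=c(1-c)-\frac{c^2-b^2}{n-1},\qquad c^2-b^2=\frac{b^2}{\sinh^2\rho}=\Big(\frac{n-1}n\Big)^2a^{\frac{2n}{n-1}}.
\]
We shall use twice that a $C^1$ function $Z$ is nonnegative if $Z(0+)=0$ and $DZ\ge0$ wherever $Z<0$.

First let $Z=c(n-b^2)-(n-1)$. Then
\[
DZ=-\Big(c+\frac{c^2-b^2}{(n-1)c}\Big)Z+\frac{b^2(1-c)^2(1+2c)}c ,
\]
so $Z\ge0$. This is equivalent to each of the first two inequalities in \eqref{tau}. The third one follows from $1+\frac{1-b^2}{n-1}\le b^{-2/(n-1)}$. The monotonicity statements now follow from \eqref{Dab}. By \eqref{Dab} and \eqref{tau},
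\[
D\log a^{\frac{2n}{n-1}}\le-\frac{2b^2}{n-b^2}\le D\log(1-b^2),
\]
and integration from $0$ gives \eqref{ab}.

Next let $Z=1+\tau-2a$. Since $D\tau=-\tau+\frac{\tau^2}n+\frac{n-1}na^{2n/(n-1)}$, we have
\[
DZ=\frac1n+\frac{n-1}na^{\frac{2n}{n-1}}-\tau-\frac{1-\tau}nZ .
\]
By the arithmetic--geometric mean inequality, the sum of the first two terms is at least $a^2\ge2a-1$. Thus $DZ\ge-(1+\frac{1-\tau}n)Z$, and \eqref{atau} follows.
\end{proof}

We need some weighted Hardy inequalities. For $0\le f\in L^p$ write
\[
\bar f(s)=\frac1s\int_0^sf=\int_0^1f(sr)\,dr,\qquad H_f=\frac{\bar f}{p'},\qquad Jf(s)=\int_1^\infty f(sr)\frac{dr}r .
\]

\begin{lemma}\label{hardy}
Let $0\le f\in L^p$.
\begin{enumerate}
\item[(a)] If $0\le W\in C^1(0,\infty)$, and $W$ and $DW$ are bounded, then
\begin{gather}
\int WfH_f^{\de}=\int\Big(W-\frac{DW}\de\Big)H_f^p,\label{identity}\\
\int(W-p'DW)H_f^p\le\int Wf^p.\label{weighted}
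\end{gather}
\item[(b)] If $0<\gamma\le n/p'$ and $\gamma_1\ge\gamma\big(1+\frac{2p'}{n-1}\big)$, then $\int b^{\gamma_1}H_f^p\le\int b^\gamma f^p$.
\item[(c)] If $w\ge0$ is bounded and nondecreasing, then
\[
\Lam_2^p\int w\,(Tf)^p\le\int w\,b^{2p}H_f^p,\qquad \Lam_1^p\int wH_{Qf}^p\le\int wH_{bf}^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f\in L^p$, the function $s\bar f^{\,p}$ tends to $0$ at $0$ and at $\infty$. Integrating the derivative of $Ws\bar f^{\,p}$ gives \eqref{identity}. Young's inequality $pfH_f^\de\le f^p+\de H_f^p$ then gives \eqref{weighted}.

For (b), take $W=b^\gamma$ in \eqref{weighted}. By \eqref{Dab}, Bernoulli's inequality and \eqref{tau},
\[
W-p'DW=b^\gamma\Big(1-\frac{\gamma p'}n\tau\Big)\ge b^\gamma(1-\tau)^{\gamma p'/n}\ge b^{\gamma_1}.
\]

For (c), Minkowski's inequality and the monotonicity of $w$ yield $\|w^{1/p}J\phi\|_p\le p\|w^{1/p}\phi\|_p$. It remains to note that $\Lam_2Tf=\frac1pJ(b^2H_f)$, that $\Lam_1Qf=\frac1pJ(bf)$, and that $H_{J\phi}=JH_\phi$.
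\end{proof}

Finally we reduce the problem to the operators $K$ and $K_0$. We use two known facts for $v\in C_0^\infty(\H^n)$, together with their Euclidean versions. The first is Talenti's comparison principle $v^*\le T[(\Delta_gv)^*]$; see \cite{Talenti} for $\R^n$, and \cite{NN} or \cite[Section 2]{N2} for $\H^n$. The second is the P\'olya--Szeg\H o inequality \cite{Ba}: $v^*$ is locally absolutely continuous, and $\|A\,(v^*)'\|_r\le\|\na_gv\|_{L^r(\H^n)}$ for $1<r\le\infty$.

\begin{lemma}\label{reduction}
\begin{enumerate}
\item[(a)] For $u\in C_0^\infty(\H^n)$ there is a bounded $F\ge0$ with bounded support such that $u^*\le KF$ and $\|F\|_p\le\|\na_g^mu\|_{L^p(\H^n)}$. In particular,
\begin{equation}\label{deficit}
\cD(u)\ge\|F\|_p^p-\Lam_m^p\|KF\|_p^p .
\end{equation}
\item[(b)] For $F\in L^p$, the function $U=K_0F$ lies in $\dot W^{m,p}(\R^n)$ and $\|\na^mU\|_{L^p(\R^n)}=\|F\|_p$. The norm of $K_0:L^p\to L^q$ is $1/S$.
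\item[(c)] If \eqref{PS} holds, then $\Lam_m^p\|KF\|_p^p+S^p\|KF\|_q^p\le\|F\|_p^p$ for all $0\le F\in L^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v=\Delta_g^ku$. Iterating Talenti's principle gives $u^*\le T^kv^*$. Take $F=v^*$ if $\ep=0$, and $F=-A\,(v^*)'$ if $\ep=1$.

(b) For $F\in C_0^\infty(0,\infty)$, the function $U$ is smooth on $\R^n$. For large $|y|$ it is a linear combination of $|y|^{2j-n}$, $1\le j\le k$. Cutting it off smoothly between the radii $R$ and $2R$ changes $\na^mU$ by $O(R^{-\ep-n/p'})$ in $L^p$. By density, this proves the first assertion and $\|K_0\|\le1/S$. The Euclidean version of (a) gives $\|K_0\|\ge1/S$.

(c) Let $F\in C_0^\infty(0,\infty)$ and $u=KF$. Since $b<1$, Hardy's inequalities show that $\na_g^ju\in L^p(\H^n)$ for $0\le j\le m$. As $\Delta_gu=\partial_\rho^2u+(n-1)\coth\rho\,\partial_\rho u$, it follows that $\partial_\rho^ju\in L^p(\{\rho>1\})$ for $j\le m$. We may therefore apply \eqref{PS} to $\chi(\rho-R)u$, with $\chi$ a fixed cutoff, and let $R\to\infty$. General $F\ge0$ follow by approximation and Fatou's lemma.
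\end{proof}

\section{Proof of Theorem \ref{key}}

The assumption $p_m\le p<n/m$ forces $n\ge5$. It forces $n\ge6$ if $m\ge5$, and $n\ge8$ if $m\ge6$ is even. Throughout this section $F\ge0$ is bounded and has bounded support, and
\[
f=b^\ep F,\qquad H=H_f,\qquad \kappa=1-\frac{\ep}{k+1}.
\]
We begin with the construction of the Euclidean majorant.

\begin{lemma}\label{majorant}
Let $\om:(0,\infty)\to(0,1]$ be a nonincreasing $C^1$ function with $\om\ge a^{k+1}$, and put
\begin{equation}\label{Fe}
F_e=b^{-\ep}\big(\om f-\kappa|D\om|\bar f\big)_+ .
\end{equation}
Then $KF\le K_0F_e$.
\end{lemma}

\begin{proof}
We test against $0\le\psi\in C_0^\infty(0,\infty)$. Let $\chi_j=T^j\psi$ and $\chi_j^0=T_0^j\psi$ for $0\le j\le k$. For $j\ge1$ we have $-D\chi_j^0=c_n s^{2/n}\overline{\chi^0_{j-1}}$ with a constant $c_n>0$, and $\chi_j^0=J(-D\chi_j^0)$. If $s^\gamma\phi$ is nondecreasing, then so are $s^\gamma\bar\phi$ and $s^\gamma J\phi$. Starting from the fact that $s\bar\psi$ is nondecreasing, we obtain by induction that
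\begin{equation}\label{slow}
s^{1-2j/n}\chi_j^0\quad\text{and}\quad s^{1-2j/n}(-D\chi_j^0)\quad\text{are nondecreasing for }1\le j\le k.
\end{equation}
These functions are also bounded, because $2k<n$.

If $\phi\ge0$ is continuous and $s^{1-2j/n}\phi$ is nondecreasing, then
\begin{equation}\label{average}
\int_0^sa^{j+1}\phi\le a(s)^j\int_0^s\phi .
\end{equation}
Indeed, $\bar\phi\le\frac n{2j}\phi$. So by \eqref{Dab} and \eqref{atau}, the derivative of the right hand side is
\[
a^j\Big(\phi-\frac{j(1-\tau)}n\bar\phi\Big)\ge a^j\,\frac{1+\tau}2\,\phi\ge a^{j+1}\phi .
\]

We claim that
\begin{equation}\label{chain}
-D\chi_j\le a^{j+1}(-D\chi_j^0),\qquad 1\le j\le k .
\end{equation}
For $j=1$ this is an equality. If it holds for some $j<k$, then $\chi_j\le a^{j+1}\chi_j^0$, since $a$ decreases. By \eqref{slow} and \eqref{average}, $\int_0^s\chi_j\le a^j\int_0^s\chi_j^0$. Multiplying by $sA^{-2}=sa^2A_0^{-2}$ gives \eqref{chain} for $j+1$.

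Set $(Y,Y_0)=(\chi_k,\chi_k^0)$ if $\ep=0$, and $(Y,Y_0)=(\overline{\chi_k},\overline{\chi_k^0})$ if $\ep=1$. Both functions are bounded and vanish at infinity. We have
\[
-Y'\le a^{k+1-\ep}(-Y_0')\le\om^\kappa(-Y_0').
\]
For $\ep=0$, the first inequality is \eqref{chain}. For $\ep=1$, it follows from the identity $-s^2\bar\chi'=\int_0^s(-D\chi)$, together with \eqref{chain} and \eqref{average} for $\phi=-D\chi_k^0$.

By Fubini's theorem,
\[
(n-1)^\ep\int\psi\,KF=\int fY,\qquad (n-1)^\ep\int\psi\,K_0F_e=\int(b/a)^\ep F_eY_0 .
\]
Two integrations by parts give
\[
\int fY=\int s\bar f\,(-Y')\le\int\om^\kappa s\bar f\,(-Y_0')=\int\om^{\kappa-1}\big(\om f-\kappa|D\om|\bar f\big)Y_0 .
\]
Since $\om^{\kappa-1}\le a^{-\ep}$, the last integral is at most $\int(b/a)^\ep F_eY_0$. As $\psi$ is arbitrary and both $KF$ and $K_0F_e$ are continuous, the lemma follows.
\end{proof}

Next we bound the Poincar\'e term. Lemma \ref{hardy}(b) gives, for $0\le\phi\in L^p$,
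\begin{align}
\textstyle\int b^{2p}H_\phi^p&\le\textstyle\int b^2\phi^p&&\text{if }p\ge2,\label{H1}\\
\textstyle\int b^{2p+1}H_\phi^p&\le\textstyle\int b^2\phi^p&&\text{if }p\ge1+\tfrac4n,\label{H2}\\
\textstyle\int b^{2p}H_\phi^p&\le\textstyle\int b\,\phi^p&&\text{if }p\ge1+\tfrac2n,\label{H3}\\
\textstyle\int b^{2p}H_\phi^p&\le\textstyle\int b^{1/2}\phi^p&&\text{if }p\ge1+\tfrac1{n+1},\ n\ge6.\label{H4}
\end{align}
Indeed, $p'$ is at most $2$, $\frac{n+4}4$, $\frac{n+2}2$ and $n+2$, respectively, so $\gamma p'\le n$ in each line. The conditions on $\gamma_1$ reduce to
\[
2+\tfrac8{n-1}\le4,\qquad 3+\tfrac5{n-1}\le3+\tfrac8n,\qquad 2+\tfrac3{n-1}\le2+\tfrac4n,\qquad \tfrac32+\tfrac3{n-1}\le2+\tfrac2{n+1}.
\]

\begin{lemma}\label{loss}
We have $\Lam_m^p\|KF\|_p^p\le\int b^{2p}H^p$. If $k\ge2$, the weight $b^{2p}$ can be replaced by $b^{2p+1}$ when $p\ge1+\frac2n$, and by $b^{2p+1/2}$ when $p\ge1+\frac1{n+1}$ and $n\ge6$.
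\end{lemma}

\begin{proof}
Let $v=Q^\ep F$. By Lemma \ref{hardy}, $\Lam_2T$ is a contraction on $L^p$, and
\[
\Lam_2^{kp}\|T^kv\|_p^p\le\Lam_2^p\|Tv\|_p^p\le\int b^{2p}H_v^p .
\]
If $k\ge2$, we use \eqref{H3} with $\gamma=1$, or \eqref{H4} with $\gamma=\frac12$, to get
\[
\Lam_2^{kp}\|T^kv\|_p^p\le\Lam_2^p\int b^{2p}H_{Tv}^p\le\Lam_2^p\int b^\gamma(Tv)^p\le\int b^{2p+\gamma}H_v^p .
\]
This finishes the proof for $\ep=0$. For $\ep=1$, multiply by $\Lam_1^p$ and apply the second inequality of Lemma \ref{hardy}(c).
\end{proof}

The following lemma is what allows us to reach the threshold.

\begin{lemma}\label{threshold}
Suppose that $m\ge6$ is even and $\frac2n\le\de\le\frac4n$, or that $m\ge5$ is odd and $\frac1{n+1}\le\de\le\frac2n$. Let $\lambda=1$ in the even case and $\lambda=\frac13$ in the odd case, and put
\[
\Up=\frac{(1+\lambda)b^2}{1+\lambda b},\qquad \om=(1-\Up)^{1/p}.
\]
Then $\om$ satisfies the assumptions of Lemma \ref{majorant}, and
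\[
\|F\|_p^p-\|F_e\|_p^p\ge\int b^{2p+1-\ep/2}H^p .
\]
\end{lemma}

\begin{proof}
We have $\de\le\frac12$ in the even case and $\de\le\frac13$ in the odd case. Hence $p\de\le\kappa$ in both cases.

\emph{Step 1: $\om$ is admissible.} The function $\Up$ is increasing with values in $(0,1)$. The number $(k+1)p\frac{n-1}{2n}$ is at least $2$ in the even case, and at least $\frac32\cdot\frac{20}{21}>\frac43$ in the odd case. Therefore \eqref{ab} gives
\[
a^{(k+1)p}\le(1-b^2)^{1+\lambda}\le(1-b^2)(1-\lambda b^2)\le1-\Up .
\]
The last inequality is equivalent to $1+\lambda\ge b+\lambda b^2$.

\emph{Step 2: the weight.} Put $W=b^{-\ep p}\Up$ and $\eta=1-\de^{-1}D\log W$. We show that
\begin{equation}\label{eta}
\Up^{1/\de}\le\eta\le1,\qquad W\eta\ge b^{2p+1-\ep/2}.
\end{equation}
Let $\xi=\frac{\lambda b}{1+\lambda b}$. Then $D\log W=\frac\tau n(2-\ep p-\xi)>0$, so $\eta<1$. The lower bound on $\de$ says exactly that $n\de\ge2-\ep p$. Using also $2-\ep p\le2-\ep$ and \eqref{tau}, we obtain
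\[
1-\eta\le\tau\Big(1-\frac\xi{2-\ep}\Big)\le\frac{n(1-z)}{n-b^2},\qquad z:=1-(1-b^2)\Big(1-\frac\xi{2-\ep}\Big)\ge b^2 .
\]
Consequently,
\[
\eta\ge\frac{nz-b^2}{n-b^2}\ge\frac{(n-1)z}{n-b^2}\ge z\,b^{\frac2{n-1}} .
\]
In particular $\eta\ge b^3$. Since $\Up\le\frac{2b^2}{1+b}\le b^{3/2}$ and $1/\de\ge2$, the first part of \eqref{eta} follows.

In the even case $z=\frac{b(1+b)}2$. Hence $Wz=b^3$, and $W\eta\ge b^{3+2\de}=b^{2p+1}$ because $\frac2{n-1}\le2\de$. In the odd case $z=\frac{b(1+3b)}{3+b}$, and
\[
Wz=b^{3-p}\,\frac{4(1+3b)}{(3+b)^2}\ge b^{7/2-p}.
\]
Here we used the following inequality, with $t=\sqrt b$:
\[
4(1+3t^2)-t(3+t^2)^2=(1-t)(4-5t+7t^2+t^3+t^4)\ge0 .
\]
As $\frac2{n-1}\le3\de$, we get $W\eta\ge b^{7/2-p+3\de}=b^{2p+1/2}$. This proves \eqref{eta}.

\emph{Step 3: a pointwise inequality.} Let $d=\kappa p'|D\om|$. We claim that, for all $r\ge0$,
\begin{equation}\label{pointwise}
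r^p-(\om r-d)_+^p\ge\Up\,(pr-\de\eta).
\end{equation}
If $\om r\le d$, Young's inequality gives $r^p\ge p\Up r-\de\Up^{1+1/\de}$, and \eqref{pointwise} follows from \eqref{eta}.

Now let $\om r>d$. Then $(\om r-d)^p\le(\om r)^p-d(\om r)^\de$. Since $b^{-\ep p}$ is nonincreasing,
\[
d\,\om^\de=\frac\kappa\de D\Up\ge\frac\kappa\de\,\Up\,D\log W=\kappa(1-\eta)\Up .
\]
The left hand side of \eqref{pointwise} is therefore at least $\Up\big(r^p+\kappa(1-\eta)r^\de\big)$. It remains to check that
\[
\eta\,(r^p+\de)+(1-\eta)(r^p+\kappa r^\de)\ge pr .
\]
Young's inequality gives $r^p+\de\ge pr$. Since $\kappa\ge p\de$, the arithmetic--geometric mean inequality gives
\[
r^p+\kappa r^\de\ge p\big((1-\de)r^p+\de r^\de\big)\ge p\,r^{p(1-\de)+\de^2}=pr .
\]
This proves \eqref{pointwise}.

\emph{Step 4: integration.} Almost everywhere on $\{H=0\}$ we have $f=0$. Elsewhere, take $r=f/H$ in \eqref{pointwise} and multiply by $b^{-\ep p}H^p$. This gives
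\[
F^p-F_e^p\ge pWfH^\de-\de W\eta H^p .
\]
Both $W$ and $DW$ are bounded, so \eqref{identity} reads $\int WfH^\de=\int W\eta H^p$. Hence $\|F\|_p^p-\|F_e\|_p^p\ge\int W\eta H^p$, and we conclude by \eqref{eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $F$ be given by Lemma \ref{reduction}(a). It suffices to find $\om$, as in Lemma \ref{majorant}, such that
\begin{equation}\label{goal}
\Lam_m^p\|KF\|_p^p\le\|F\|_p^p-\|F_e\|_p^p .
\end{equation}
Indeed, $U=K_0F_e$ then has the required properties, by Lemma \ref{majorant}, Lemma \ref{reduction}(b) and \eqref{deficit}.

In the ranges covered by Lemma \ref{threshold}, inequality \eqref{goal} follows from that lemma and Lemma \ref{loss}. Three cases are left:
\[
m=2,\ p\ge2;\qquad m\ge3\text{ odd},\ p\ge1+\tfrac2n;\qquad m\ge4\text{ even},\ p\ge1+\tfrac4n .
\]
Here we take $\om=a^{k+1}$, so that $F_e\le a^2F$. Since $p\ge\frac n{n-1}$, inequality \eqref{ab} gives $a^{2p}\le1-b^2$. Thus the right hand side of \eqref{goal} is at least $\int b^2F^p$. The left hand side is at most $\int b^2F^p$, by Lemma \ref{loss} combined with \eqref{H1}, \eqref{H3} and \eqref{H2}, respectively. In the odd case we also use $bf^p=b^{1+p}F^p\le b^2F^p$.
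\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{Sobolev}}

The constant $\Lam_m$ is optimal by \cite{NN}. For the optimality of $S$, fix $0\ne U\in C_0^\infty(\R^n)$ and let $u_t(y)=U(y/t)$ in normal coordinates at the origin. As $t\to0$, the quotient $\cD(u_t)/\|u_t\|_{L^q(\H^n)}^p$ tends to $\|\na^mU\|_p^p/\|U\|_q^p$.

If $m\ge3$ or $p\ge2$, inequality \eqref{PS} follows from Theorem \ref{key} and the Euclidean Sobolev inequality. So let $m=2$ and $1+\frac5n\le p<2$, where $n\ge5$. Let $F\ne0$ be given by Lemma \ref{reduction}(a), and put
\[
\theta=b^2,\qquad h=(1-\theta)^{\frac{n-1}n},\qquad \mu=\frac2n,\qquad \beta=q-1-\mu,\qquad t=\frac n{p'} .
\]
The assumption on $p$ means $\frac1t\le\frac1n+\frac15$; in particular $t\ge\frac52$. With $x=1/q'=(t+2)/n$, we have
\begin{equation}\label{beta}
\beta-\frac1{p'}=\frac{x^2}{1-x}>0,\qquad \beta-\mu=\frac{x-2\mu(1-x)}{1-x}>0 .
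\end{equation}
Define
\[
\om(s)=\beta\int_1^\infty h(sr)\,r^{-\beta-1}\,dr .
\]
Then $0<\om\le h$ and $D\om=-\beta(h-\om)$. We shall prove
\begin{equation}\label{two}
S\|TF\|_q\le\|\om F\|_p,\qquad \Lam_2^p\|TF\|_p^p\le\int(1-\om^p)F^p .
\end{equation}
Together with \eqref{deficit} and $u^*\le TF$, these two inequalities give \eqref{PS}.

\emph{The first inequality in \eqref{two}.} Let $v=TF$ and $\psi=v^{q-1}$. Since $v\le T_0F$, we have $\psi\in L^{q'}$. By Lemma \ref{reduction}(b) and duality, $\phi=T_0\psi$ satisfies $S\|\phi\|_{p'}\le\|v\|_q^{q-1}$.

We have $v=(n-1)^{-2}J(b^2\bar F)$, and $sb^2\bar F$ is nondecreasing. Hence $sv$ is nondecreasing, and so is $s^{q-1}\psi$. As $\phi=c_nJ(s^\mu\bar\psi)$, the function $s^\beta\phi$ is nondecreasing too. By \eqref{ab}, $-(T\psi)'=a^2(-\phi')\le h(-\phi')$. Therefore
\[
T\psi(s)\le h(s)\phi(s)-\int_s^\infty|h'|\phi
\le\phi(s)\Big(h(s)-\int_s^\infty|h'(\si)|\Big(\frac s\si\Big)^\beta d\si\Big)=\om(s)\phi(s).
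\]
It follows that $\|v\|_q^q=\int F\,T\psi\le\|\om F\|_p\|\phi\|_{p'}$, which proves the first inequality.

\emph{The second inequality in \eqref{two}.} By Lemma \ref{hardy}(c), and by \eqref{weighted} with $W=1-\om^p$, it suffices to prove
\begin{equation}\label{ode}
\om^p+pp'\beta\,\om^\de(h-\om)\le1-\theta^p .
\end{equation}
The function $\zeta=\theta/h$ satisfies
\[
D\log\zeta=\frac{2\tau}n\cdot\frac{n-\theta}{n(1-\theta)}\le\mu
\]
by \eqref{tau}. Also $\zeta=h^{-1}-h^{1/(n-1)}$ is a convex function of $h$ whose derivative is at most $-h^{-2}$. So, for $r\ge1$,
\[
h(s)-h(sr)\le h(s)^2\big(\zeta(sr)-\zeta(s)\big)\le h(s)\theta(s)(r^\mu-1).
\]
Averaging in $r$ gives $h-\om\le\frac\mu{\beta-\mu}h\theta$. By convexity, $\om^p+p\om^\de(h-\om)\le h^p$. Since $p'\beta>1$, the left hand side of \eqref{ode} is thus at most
\[
h^p(1+p\mu L\theta),\qquad L=\frac{p'\beta-1}{\beta-\mu}=\frac{(t+2)^2}{t\big(t-2+4(t+2)/n\big)},
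\]
where we used \eqref{beta}.

On the other hand, $p/n\le\de\le1$, and Bernoulli's inequality yields
\[
\frac{1-\theta^p}{h^p}=\frac{1-\theta^p}{1-\theta}\,(1-\theta)^{-(\de-p/n)}
\ge(1+\de\theta)\Big(1+\Big(\de-\frac pn\Big)\theta\Big)\ge1+p\mu\Big(t-\frac12\Big)\theta .
\]
So we only need $L\le t-\frac12$. Since $\frac1n\ge\frac{5-t}{5t}$, the denominator of $L$ is at least $\frac15(t^2+2t+40)$. Finally,
\[
(2t-1)(t^2+2t+40)-10(t+2)^2=2t^3-7t^2+38t-80 .
\]
This polynomial is increasing and equals $\frac52$ at $t=\frac52$. Hence $L\le t-\frac12$, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{failure}}

Put $\alpha=\frac1{p'}+\frac\ep n$, so that $\alpha+\frac1q=1-\frac{2k}n$. For both parities of $m$, the hypothesis is equivalent to
\begin{equation}\label{hyp}
p\alpha<\nu_0:=\min\Big\{\frac2n,\,1-\frac{2k}n\Big\}.
\end{equation}
In particular $\de\alpha<1/q$. Below, $c$ and $C$ denote positive constants, and an operator and its kernel are denoted by the same letter.

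\emph{Step 1: the kernels.} For $0<x<1$ let $M_x(s,\si)=\max\{s,\si\}^{x-1}$. Splitting the integrals at $s$ and $\si$ shows that
\[
\int_0^\si M_x(s,r)\,dr\asymp\si M_x(s,\si),\qquad
\int_0^\infty M_x(s,r)M_y(r,\si)\,dr\asymp M_{x+y}(s,\si)\quad\text{if }x+y<1 .
\]
The kernel of $T_0$ is a multiple of $M_{2/n}$. Hence
\begin{equation}\label{kernel}
K_0(s,\si)\asymp\si^{\ep/n}M_{2k/n}(s,\si).
\end{equation}
Let $0<\nu<\nu_0$. Since $0\le1-a\le Cs^\nu$, we have $0\le T_0-T\le CM_{2/n+\nu}$ and $0\le Q_0-Q\le C\si^\nu Q_0$. Replace the factors of $K_0$ by those of $K$, one at a time. The same two integral estimates then give
\begin{equation}\label{difference}
0\le K_0(s,\si)-K(s,\si)\le C\max\{s,\si\}^\nu K_0(s,\si).
\end{equation}

\emph{Step 2: a Euclidean extremal.} Write $\tilde F(t)=e^{t/p}F(e^t)$ and $\tilde U(t)=e^{t/q}U(e^t)$ for $t\in\R$. The kernel $K_0$ is homogeneous of degree $\frac mn-1$, so $U=K_0F$ becomes a convolution $\tilde U=G*\tilde F$. By \eqref{kernel}, $G(t)\asymp e^{-\alpha t}$ for $t>0$ and $G(t)\asymp e^{t/q}$ for $t<0$.

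We use the following theorem of Kalachev and Sadov \cite{KS}. If $1<p,q,r<\infty$, $\frac1p+\frac1r=1+\frac1q$ and $G\in L^r(\R)$, then convolution with $G$ attains its norm from $L^p(\R)$ to $L^q(\R)$. By Lemma \ref{reduction}(b), there is thus $F\ge0$ with $\|F\|_p=1$ such that $U=K_0F$ satisfies $S\|U\|_q=1$. Let $\psi=(SU)^{q-1}$. Equality in H\"older's inequality gives $K_0^*\psi=S^{-1}F^\de$, that is,
\[
\tilde F^\de=S^q\,\check G*\tilde U^{q-1},\qquad \check G(t)=G(-t).
\]
Both $\tilde U$ and $\tilde F^\de$ are convolutions of functions in dual Lebesgue spaces. They are therefore bounded and vanish at infinity.

\emph{Step 3: decay.} This is a standard bootstrap. Let $w>0$ be nondecreasing, with $w(t+t')\le e^{\gamma t'}w(t)$ for $t'>0$. For $\phi\ge0$ we have
\begin{align*}
\sup w\,(G*\phi)&\le C\sup w\phi&&\text{if }\gamma<\alpha,\\
\sup w\,(\check G*\phi)&\le C\sup w\phi&&\text{if }\gamma<1/q,
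\end{align*}
with $C$ depending on $\gamma$ but not on $w$. Fix $0<\gamma<\alpha$, and take $w=\min\{e^{\gamma t_+},R\}$ with $R>1$. Since $\de\gamma<1/q$, we can apply the first estimate to $w$ and the second to $w^\de$:
\[
\sup w\tilde U\le C\sup w\tilde F\le C\sup w\tilde U^{(q-1)/\de}\le\tfrac12\sup w\tilde U+C .
\]
In the last step we used $(q-1)/\de>1$ and $\tilde U(t)\to0$ as $t\to+\infty$. The constants do not depend on $R$. Hence $\tilde U(t)=O(e^{-\gamma t})$ as $t\to+\infty$, for every $\gamma<\alpha$.

The second estimate now gives $\tilde F(t)^\de=O(e^{-\gamma t})$ for every $\gamma<\min\{(q-1)\alpha,1/q\}$, and this minimum exceeds $\de\alpha$. By \eqref{hyp}, we can therefore fix $\nu\in(p\alpha,\nu_0)$ such that
\begin{equation}\label{moment}
\int s^\nu(F^p+U^q)\,ds=\int_\R e^{\nu t}(\tilde F^p+\tilde U^q)\,dt<\infty .
\end{equation}

\emph{Step 4: concentration.} For small $r>0$, let $F_r(s)=r^{-1/p}F(s/r)$ and $\psi_r(s)=r^{-1/q'}\psi(s/r)$. Then $\|F_r\|_p=\|\psi_r\|_{q'}=1$ and $\int\psi_rK_0F_r=1/S$. By \eqref{difference} and \eqref{moment},
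\[
\int\psi_r(K_0-K)F_r\le Cr^\nu\int s^\nu\big(\psi U+FK_0^*\psi\big)\,ds\le Cr^\nu .
\]
Thus $S^p\|KF_r\|_q^p\ge1-Cr^\nu$.

By \eqref{kernel} and \eqref{difference}, there is $s_0>0$ such that $K(s,\si)\ge c\,\si^{\ep/n}$ for $s,\si\le s_0$. For $s\le s_0$ it follows that $KF_r(s)\ge c\int_0^{s_0}\si^{\ep/n}F_r(\si)\,d\si\ge cr^\alpha$. Since $p\alpha<\nu$, we obtain for small $r$
\[
\Lam_m^p\|KF_r\|_p^p+S^p\|KF_r\|_q^p\ge1+cr^{p\alpha}-Cr^\nu>\|F_r\|_p^p .
\]
By Lemma \ref{reduction}(c), inequality \eqref{PS} is false. \qed

\subsection{Proof of Theorem \ref{Rellich}}

Let $U$ be given by Theorem \ref{key}. The Hardy--Littlewood rearrangement inequality yields
\[
\int_{\H^n}\frac{|u|^{q_\ell}}{(s(x)/\si_n)^{\ell/n}}\,dV_g\le\int_0^\infty\frac{u^*(s)^{q_\ell}}{(s/\si_n)^{\ell/n}}\,ds\le\int_{\R^n}\frac{U^{q_\ell}}{|y|^\ell}\,dy .
\]
The Euclidean inequality defining $S_\ell$ extends to $\dot W^{m,p}(\R^n)$ by Fatou's lemma. So the last integral is at most $S_\ell^{-q_\ell}\cD(u)^{q_\ell/p}$. Since $s(x)/\si_n\sim\rho(x)^n$ near the origin, the functions $u_t$ of Section 4.1 show that $S_\ell$ is optimal. \qed

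\end{document}
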